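\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\af}{\mathbf{A}_F}
\newcommand{\mr}{\mathrm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{On the sign of essentially self-dual automorphic representations, via Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F80, 22E46.}
\keywords{algebraic automorphic representations, intertwining operators, lowest $K$-types}

\begin{document}
\begin{abstract}
We give a short proof of Patrikis's theorem that the similitude character of a regular algebraic, essentially self-dual, cuspidal automorphic representation of $\GL_N$ over a totally real field has the same sign at every infinite place. We use no case of functoriality. The sign is forced by the positivity of the residue of one intertwining operator, tested on two lowest $K$-types.
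\end{abstract}
\maketitle

\section{Introduction}
This note concerns a parity constraint on cuspidal automorphic representations $\Pi \cong \Pi^\vee \otimes \omega$ of $\GL_N$ over a totally real field. The conjectural global parameter of $\Pi$ should preserve, with multiplier $\omega$, a pairing that is either symmetric or alternating, and every archimedean parameter should inherit a pairing of that same kind. When $\Pi$ is regular algebraic, this forces the signs $\omega_v(-1)$ at the infinite places to agree. Patrikis (\cite[Theorem 2.1]{patrikis}) proved that they do agree, and so removed a hypothesis from the construction of the Galois representations attached to $\Pi$. His substitute for the global parameter is the descent of $\Pi$ to a quasi-split $\mr{GSpin}$ group, compatibly with archimedean parameters. This rests on the functorial transfer of Asgari--Shahidi (\cite{as1}, \cite{as2}) and the descent construction of Hundley--Sayag (\cite{hs}); the same transfer is invoked in the recent paper \cite{ccdr}.

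We prove the theorem from the classical theory of intertwining operators, without the converse theorem, automorphic descent, or the trace formula. There are three steps:
\begin{itemize}
\item The pole of $L^S(s, \Pi \times \Pi^\vee)$ gives a pole at $s=1$ of one of two global intertwining operators, which are attached to the twisted symmetric and exterior squares. (See Lemma \ref{pole}.)
\item If some archimedean parameter had no pairing of the corresponding kind, the local operator would take opposite signs on two lowest $K$-types, at $s=0$ and hence at $s=1$. This is impossible, because the global residue is semi-definite. (See Proposition \ref{key}.)
\item A single calculation in the Weil group of $\RR$ turns the pairing into a formula for $\omega_v(-1)$. (See Lemma \ref{sign}.)
\end{itemize}

The closest earlier argument is that of Lapid--Rallis (\cite[\S 2, especially Lemma 3]{lr}). The idea of carrying the semi-definiteness of the residue back to $s=0$ is theirs. They work with $\omega=1$ and with classical groups, at all places, by a detailed study of reducibility. We need general $\omega$ but only real places, and there that study can be replaced by Vogan's lowest $K$-types, a familiar means of detecting indefinite forms (compare \cite{vogan:unit}). Our Eisenstein series are also those with which the construction of \cite{hs} begins. Over CM fields, Grobner--Harris--Lapid (\cite[\S 6.1]{ghl}) obtain an analogous parity statement from period integrals; to apply their argument to our $\Pi$ one would first need quadratic base change, and with it the trace formula.

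We end the introduction by fixing terminology. Let $F$ be totally real and $\Pi$ a cuspidal automorphic representation of $\GL_N(\af)$. For $v \mid \infty$, write
\[
\phi_v \colon W_{\RR}= \CC^\times \sqcup j\CC^\times \to \GL_N(\CC) \qquad (j^2=-1,\ jzj^{-1}= \bar z)
\]
for the L-parameter of $\Pi_v$. Its restriction to $\CC^\times$ is a sum of characters $z^{p_{v,i}} \bar z^{q_{v,i}}$, $1 \leq i \leq N$. Then $\Pi$ is \emph{L-algebraic} if all the $p_{v,i}$ and $q_{v,i}$ are integers, \emph{C-algebraic} if $\Pi \otimes |\det|^{(1-N)/2}$ is L-algebraic, and \emph{regular} if for each $v$ the $p_{v,i}$ are distinct. We view characters of $\RR^\times$ as characters of $W_\RR$ through $z \mapsto z\bar z$, $j \mapsto -1$.

\section{Relating the sign condition to intertwining operators}\label{setup}
Here is the statement to be proved.
\begin{thm}[Patrikis]\label{mainthm}
Suppose that $F$ is totally real, that $\Pi$ is a cuspidal automorphic representation of $\GL_N(\af)$ which is regular and either C-algebraic or L-algebraic, and that $\omega$ is a Hecke character of $F$ with $\Pi \cong \Pi^\vee \otimes \omega$. Then $\omega_v(-1)$ takes the same value at all $v \mid \infty$. In particular, \cite[Theorem 2.1.1]{blggt} attaches a compatible system of $\ell$-adic representations to $\Pi$.
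\end{thm}
The last assertion follows from the first, since the hypotheses of \cite[Theorem 2.1.1]{blggt}, applied to the C-algebraic twist of $\Pi$, are those above together with the constancy of $\omega_v(-1)$. Comparing central characters gives $\omega^N= \omega_\Pi^2$, so $\omega_v(-1)=1$ if $N$ is odd. We therefore assume that $N$ is even.

\begin{eg}
The mechanism of the proof can be seen on $\mr{SL}_2$. Let $\chi$ be a quadratic Hecke character with $\chi_v(-1)=-1$ at a real place $v$. The principal series induced from $\chi_v|\cdot|^s$ has two lowest $K$-types, of weights $\pm 1$, and the intertwining operator acts on them by the scalars
\[
\int_\RR \frac{x \pm i}{(1+x^2)^{1+s/2}}\, dx= \pm i \sqrt{\pi}\, \frac{\Gamma(\frac{s+1}{2})}{\Gamma(\frac{s+2}{2})}.
\]
These are non-zero and opposite for all $s \geq 0$, so no non-zero multiple of the operator is semi-definite. The one place $v$ thus prevents the global operator from having a pole at $s=1$.
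\end{eg}

We now describe the two groups that replace $\mr{SL}_2$, and state the standard results that we use. In the rest of this section $\Pi \cong \Pi^\vee \otimes \omega$ is cuspidal and unitary, so that $\omega$ is unitary too. For $\eps= \pm 1$, let $G= G_\eps$ be the split group over $F$ whose dual group $G^\vee$ is the identity component of the similitude group of the pairing
\[
J= \begin{pmatrix} & 1_N \\ -\eps 1_N & \end{pmatrix}.
\]
Thus $G_+= \mr{GSpin}_{2N+1}$ and $G_-= \mr{GSpin}_{2N}$, though we only need the dual description. The block upper triangular subgroup of $G^\vee$ has Levi factor $M^\vee= \{\diag(g, x\,{}^t g^{-1})\} \cong \GL_N(\CC) \times \CC^\times$. This acts on the nilradical $\{X: {}^tX= \eps X\}$ by
\[
r_\eps(g,x) X= x^{-1} g X\, {}^t g; \qquad \text{that is,} \qquad r_+= \Sym^2 \otimes\, x^{-1}, \quad r_-= \wedge^2 \otimes x^{-1}.
\]
Let $P=MU$ be the corresponding maximal parabolic subgroup of $G$, with $M= \GL_N \times \GL_1$. Since $N$ is even, $J$ itself lies in $G^\vee$, and it acts on $M^\vee$ by $(g,x) \mapsto (x\,{}^tg^{-1}, x)$. Dually, there is a Weyl representative $w \in G(F)$ that conjugates $P$ to its opposite and acts on $M$ by
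\[
\theta(g,a)= ({}^tg^{-1}, a \det g).
\]

Let $\sigma= \Pi \boxtimes \omega$, a unitary cuspidal representation of $M(\af)$. By the self-duality of $\Pi$ and multiplicity one, $A\varphi= \varphi \circ \theta$ is a unitary operator on the space of $\sigma$. It factors as a product of unitary operators $A_v$ with $A_v \sigma_v(m)= \sigma_v(\theta(m)) A_v$. Fix a maximal compact subgroup $K= \prod_v K_v$ of $G(\af)$ in good position relative to $M$. Let $I_v(s)$ be the normalized induction of $\sigma_v \otimes |\det g|^{s/2}$ from $P(F_v)$ to $G(F_v)$. Restricting functions to $K_v$, we realize all the $I_v(s)$ on a single space, with inner product given by integration over $K_v$; we write $f_s \in I_v(s)$ for the extension of a vector $f$. The local intertwining operator $\cM_v(s) \colon I_v(s) \to I_v(-s)$ is defined for $\mr{Re}(s) \gg 0$ by
\begin{equation}\label{integral}
(\cM_v(s) f)(k)= A_v \int_{U(F_v)} f_s(w^{-1} u k)\, du.
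\end{equation}
It continues to a meromorphic family of operators on smooth vectors, continuous when $v \mid \infty$ (\cite[\S 10.1]{wallach}, \cite[\S IV.1]{waldspurger}).\footnote{By density, whether $\cM_v(s)$ is holomorphic at a point, and whether its value there is a scalar, can be checked on $K_v$-finite vectors. Except in the proof of Lemma \ref{nonscalar}, we work only with $K_v$-finite vectors.} The same formula over $\af$, with $A$ in place of $A_v$, defines the global operator $\cM(s)$ that appears in the constant term of the Eisenstein series induced from $\sigma$.

Fix a finite set $S$ of places, containing the infinite ones, outside which all these data are unramified for both values of $\eps$.
\begin{thm}[Langlands. See {\cite[II.1.8, IV.1.8, IV.3.11]{mw} and \cite{langlands:euler}}]\label{global}
On $K$-finite vectors $\cM(s)$ has a meromorphic continuation, with the following properties.
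\begin{enumerate}
\item It is self-adjoint at every real $s$ that is not a pole.
\item It has at most a simple pole at $s=1$, and the residue is positive semi-definite.\footnote{By the Maass--Selberg relations, the residue computes the $L^2$ inner product of the residues of the Eisenstein series. See \cite[IV.2.3]{mw}, and compare \cite[\S 2]{lr}.}
\item If $f= \otimes f_v$, with $f_v$ the unit spherical vector for $v \notin S$, then for $\mr{Re}(s) \gg 0$
\begin{equation}\label{factor}
\langle \cM(s) f, f \rangle= c_\eps(s) \prod_{v \in S} \langle \cM_v(s) f_v, f_v \rangle, \qquad \text{where } c_\eps(s)= \frac{L^S(s, \sigma, r_\eps)}{L^S(s+1, \sigma, r_\eps)}.
\end{equation}
\end{enumerate}
\end{thm}

Now let $v$ be a real place at which $\Pi_v$ is tempered, and put $\rho_v= r_\eps \circ (\phi_v, \omega_v)$. This is the representation $\Sym^2 \phi_v \otimes \omega_v^{-1}$ or $\wedge^2 \phi_v \otimes \omega_v^{-1}$ of $W_\RR$; it is unitary and self-dual. A tempered irreducible representation of $\GL_N(\RR)$ is fully induced from a discrete series representation of a Levi subgroup. So for $s \geq 0$, $I_v(s)$ is induced from discrete series with parameter in the closed positive chamber, and the following general results on real groups apply to it.
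\begin{thm}[Langlands, Arthur, Vogan]\label{local}
Let $v$ be a real place at which $\Pi_v$ is tempered.
\begin{enumerate}
\item \textup{(\cite[\S 3]{langlands:real})} For $s>0$, $\cM_v(s)$ is holomorphic, and $I_v(s)/\ker \cM_v(s)$ is the unique irreducible quotient of $I_v(s)$.
\item \textup{(\cite[Theorem 2.1 and \S 3]{arthur})} The operator $L(s+1, \rho_v) L(s, \rho_v)^{-1} \cM_v(s)$ is holomorphic at $s=0$, and its value there is a non-zero multiple of a unitary operator.
\item \textup{(\cite[\S\S 6.5--6.6]{vogan:book})} The lowest $K_v$-types of $I_v(s)$, which do not depend on $s$, occur with multiplicity one. For $s \geq 0$, the largest semisimple quotient of $I_v(s)$ is the direct sum of the composition factors that contain a lowest $K_v$-type.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{mainthm}}
Let $\Pi$ be as in Theorem \ref{mainthm}, with $N$ even. Twisting by a real power of $|\det|$ does not change the signs $\omega_v(-1)$, so we may take $\Pi$ to be L-algebraic. By Clozel's purity lemma (\cite[Lemme 4.9]{clozel}), the integer $p_{v,i}+q_{v,i}=m$ is independent of $v$ and $i$. Twisting again, by $|\det|^{-m/2}$, we arrange that for every $v \mid \infty$
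\begin{equation}\label{weights}
\phi_v|_{\CC^\times} \cong \bigoplus_{i=1}^N (z/|z|)^{m_{v,i}}, \qquad \text{with $m_{v,1}, \ldots, m_{v,N}$ distinct and all congruent to $m$ modulo $2$};
\end{equation}
namely, $m_{v,i}= 2p_{v,i}-m$. Now $\Pi$ is unitary and tempered at infinity, so \S \ref{setup} applies.

\begin{lemma}\label{nonscalar}
Let $v$ be any place. If $\cM_v(s)$ is holomorphic at $s_0$, then $\cM_v(s_0)$ is not a scalar operator; in particular it is not zero.
\end{lemma}
\begin{proof}
Choose a smooth vector $e \neq 0$ of $\sigma_v$ and a function $h \in C_c^\infty(U(F_v))$ of integral $1$. Let $f_{s_0} \in I_v(s_0)$ be supported in the open cell $P(F_v)w^{-1}U(F_v)$, with $f_{s_0}(w^{-1}u)= h(u)e$. Then $f(1)=0$. At $k=1$ the integral \eqref{integral} is taken over a compact set independent of $s$, so it is entire and computes $(\cM_v(s)f)(1)$ for all $s$. Hence $(\cM_v(s_0)f)(1)= A_v e \neq 0$.
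\end{proof}
By polarization, we can therefore choose for each $v \in S$ (and each $\eps$) a $K_v$-finite vector $f_v$ such that
\[
b_v(s)= \langle \cM_v(s) f_v, f_v \rangle
\]
does not vanish at $s=1$; it is allowed to have a pole there. In particular, \eqref{factor} shows that $c_+$ and $c_-$ are meromorphic on $\CC$.

\begin{lemma}\label{pole}
For some $\eps \in \{\pm 1\}$, the function $c_\eps$ has a pole at $s=1$.
\end{lemma}
\begin{proof}
The tensor square is the sum of $\Sym^2$ and $\wedge^2$, and $\Pi \otimes \omega^{-1} \cong \Pi^\vee$, so
\[
c_+(s) c_-(s)= \frac{L^S(s, \Pi \times \Pi^\vee)}{L^S(s+1, \Pi \times \Pi^\vee)}.
\]
By Jacquet--Shalika (\cite[I, Theorem 5.3, and II, Proposition 3.6]{js}), the Euler product $L^S(s, \Pi \times \Pi^\vee)$ converges absolutely for $\mr{Re}(s)>1$ and has a pole at $s=1$. So $c_+c_-$ has a pole at $s=1$.
\end{proof}

Fix such an $\eps$. The main step is to show that every real place sees this global sign.
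\begin{prop}\label{key}
For every $v \mid \infty$, $\rho_v$ contains the trivial representation of $W_\RR$.
\end{prop}
\begin{proof}
Suppose that $\rho_v$ does not contain it. As $\rho_v$ is unitary, $L(s, \rho_v)$ is then finite and non-zero at $s=0$ and at $s=1$.\footnote{The $L$-factor of an irreducible unitary representation of $W_\RR$ is $\Gamma_\RR(s+it)$, $\Gamma_\RR(s+it+1)$ or $\Gamma_\CC(s+it+k/2)$, with $t$ real and $k \geq 1$. The only one with a pole on $[0,\infty)$ is $\Gamma_\RR(s)$, the factor of the trivial representation.} By Theorem \ref{local}(2), $\cM_v(s)$ is holomorphic at $0$, and $\cM_v(0)$ is a non-zero multiple of a unitary operator.

By multiplicity one of lowest $K_v$-types, $\cM_v(s)$ acts on each lowest $K_v$-type $\tau$ by a scalar $a_\tau(s)$. This function is continuous on $[0,1]$. It is non-zero at $0$ by the previous paragraph, and on $(0,1]$ by Theorem \ref{local}(1) and (3). Fix one such $\tau$. By Lemma \ref{nonscalar}, the image of $\cM_v(0)-a_\tau(0)$ is a non-zero subrepresentation of $I_v(0)$. Since $I_v(0)$ is unitary, hence semisimple, Theorem \ref{local}(3) shows that this image contains a lowest $K_v$-type $\tau'$. Then $a_{\tau'}(0) \neq a_\tau(0)$, although these numbers have the same absolute value. So $q= a_{\tau'}/a_\tau$ is a continuous function $[0,1] \to \CC^\times$ with
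\[
|q(0)|=1, \qquad q(0) \neq 1.
\]

Now take unit vectors in $\tau$ and in $\tau'$. Complete them to global vectors $f$ and $f'$, using the chosen $f_{v'}$ at the other places $v' \in S$ and spherical vectors outside $S$. By \eqref{factor},
\[
\langle \cM(s)f,f \rangle= a_\tau(s)\, b(s), \qquad \langle \cM(s)f',f' \rangle= a_{\tau'}(s)\, b(s), \qquad \text{where } b= c_\eps \prod_{v' \in S \setminus \{v\}} b_{v'},
\]
and $b$ has a pole at $s=1$. By Theorem \ref{global}(1) both inner products are real on the real axis, away from their poles, so $q$ is real-valued, and $q(0)=-1$. Both inner products have a pole at $s=1$, which by Theorem \ref{global}(2) is simple with positive residue, so $q(1)>0$. Then $q$ vanishes somewhere in $(0,1)$, a contradiction.
\end{proof}

Neither $\eps$ nor $m$ depends on $v$, so Theorem \ref{mainthm} follows from our last lemma.
\begin{lemma}\label{sign}
For every $v \mid \infty$, we have $\omega_v(-1)= \eps (-1)^m$.
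\end{lemma}
\begin{proof}
Let $V$ be the space of $\phi_v$, with a basis $e_1, \ldots, e_N$ adapted to \eqref{weights}, and let $T$ exchange the two factors of $V \otimes V$. By Proposition \ref{key}, there is a non-zero $\beta \in V \otimes V$ with $T\beta= \eps \beta$ on which $W_\RR$ acts by $\omega_v$. Thus $Tj\beta= \eps\, \omega_v(-1) \beta$, and $\beta$ is fixed by the unit circle of $\CC^\times$. The weights $m_{v,i}$ are distinct and $je_i$ has weight $-m_{v,i}$, so the tensors fixed by the unit circle are spanned by the $e_i \otimes je_i$. But
\[
Tj(e_i \otimes je_i)= j^2e_i \otimes je_i= (-1)^m\, e_i \otimes je_i
\]
for every $i$. Hence $\eps\, \omega_v(-1)= (-1)^m$.
\end{proof}

\begin{rmk}
The formula of Lemma \ref{sign} gives at once the values found case by case in \cite[\S 3]{patrikis}: $\eps=-1$ corresponds to descent to $\mr{GSpin}_{N+1}$, and $\eps=1$ to descent to a split or quasi-split form of $\mr{GSpin}_N$. It also shows what each hypothesis contributes. Proposition \ref{key} uses only that $\Pi_v$ is tempered. Regularity lets the symmetry of the pairing determine $\omega_v(-1)$, and algebraicity supplies both temperedness and a parity $m$ common to all infinite places.
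\end{rmk}

\end{document}
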